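# Presentations for finitary power monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finitary power monoid $\mathcal P_f(M)$ of a monoid $M$ consists of the non-empty finite subsets of $M$, multiplied setwise. It has been known since 2001 that $\mathcal P_f(M)$ can be finitely generated when $M$ is infinite. We show that it can be finitely presented. In fact, if the left and right diagonal acts of $M$ are cyclic, then $\mathcal P_f(M)$ is finitely presented if and only if $M$ is. We deduce this from a general theorem that turns a presentation for a semiring into a presentation for its multiplicative monoid. The same equivalence holds when the right diagonal act is free of rank one, a case that includes the Thompson monoid. As applications, we show that a properly infinite ring is finitely presented if and only if its multiplicative monoid is, and that every finitely generated recursively presented semigroup embeds in a monoid whose iterated finitary power monoids are all finitely presented.

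*Keywords:* Power monoids, diagonal acts, presentations, semirings, Thompson monoids, Leavitt algebras.

*MSC:* 20M05; 20M30; 16Y60.

## 1 Introduction

Power semigroups, diagonal acts and presentations have been linked for some twenty-five years. The non-empty finite subsets of a semigroup $S$ form the *finitary power semigroup* $\mathcal P_f(S)$, whose arithmetic, automorphisms and isomorphism problem are under active study; see [11] and the survey [16]. When $S$ is infinite, $\mathcal P_f(S)$ is rarely finitely generated. Gallagher and Ruškuc [8] proved that it never is when $S$ is a group, and Gallagher [7] obtained negative results for further classes. The positive results come from the *diagonal acts*, in which a monoid $M$ acts on $M\times M$ by multiplying both coordinates on the same side. That these acts can be cyclic for infinite $M$ goes back to Bulman-Fleming and McDowell [2]. Robertson, Ruškuc and Thomson [13] constructed an infinite finitely presented monoid for which both are cyclic. They also showed that $\mathcal P_f(M)$ is finitely generated whenever $M$ is finitely generated and has a cyclic diagonal act.

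This work leaves open whether the finitary power semigroup of an infinite semigroup can be finitely *presented*. To our knowledge, no example has been found. We answer the question in the affirmative, and show that every finitely presented monoid whose two diagonal acts are cyclic is an example. There is a parallel question for rings. Isbell [9] proved that a commutative ring with finitely generated multiplicative semigroup is finite, and we know of no earlier example of an infinite ring whose multiplicative semigroup is finitely presented. Our method shows that every finitely presented ring embeds in such a ring.

The method comes from the work of Feng, Al-Aadhami, Dolinka, East and Gould on singular wreath products. They present a semidirect product by sliding all the coefficients in a word to its first letter. A relation then has to be imposed with coefficients in that position only, and it follows in all other positions [6, Theorem 3.1]. They also show that the diagonal act governs finite generation of infinite singular wreath products [6, Section 4.3]. We combine these two ideas. A sum $a+b$ in a semiring is encoded as a word in which $a$ and $b$ occur as coefficients following a fixed element $e$. Cyclicity of the diagonal acts lets these coefficients slide across $e$. So a relation can be applied inside any summand once it has been imposed immediately after $e$. The new difficulty is that the relations added for this purpose must themselves be applicable inside summands, which threatens an infinite regress. We show that associativity of addition stops the regress after two steps. A related use of associativity is familiar from finite presentations of Thompson groups and monoids [3, 5].

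Section 2 collects definitions and two elementary lemmas. Section 3 treats multiplicative monoids of semirings, giving generators (Proposition 3.1) and defining relations (Theorem 3.3). Section 4 contains the results on $\mathcal P_f(M)$: the criterion for finite presentability (Theorem 4.2), and a short presentation when the right diagonal act is free of rank one (Theorem 4.4). In Section 5 we turn to rings (Theorem 5.2), and obtain an embedding theorem of Higman type (Theorem 5.5).

## 2 Preliminaries

We write $X^*$ for the free monoid on an alphabet $X$, and $1$ for the empty word. If $R\subseteq X^*\times X^*$, then $R^\sharp$ is the congruence generated by $R$. A monoid has *presentation $\langle X:R\rangle$ via $\phi$* if $\phi$ is an epimorphism from $X^*$ onto it with kernel $R^\sharp$. A monoid is finitely presented as a monoid if and only if it is finitely presented as a semigroup.

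A *semiring* $S$ has an associative and commutative addition, and an associative multiplication with identity $1$ that distributes over addition on both sides. We do not require a zero. The multiplicative monoid of $S$ is denoted $S^\bullet$. In a *semiring presentation*, each relation equates two non-empty finite sums of words. A finitely presented monoid or semiring has a finite presentation on each of its finite generating sets.

Let $M$ be a monoid. Its *right* and *left diagonal acts* are the set $M\times M$ with the respective actions
$$(a,b)c=(ac,bc)\qquad\text{and}\qquad c(a,b)=(ca,cb).$$
The right act is *cyclic* if $(l,r)M=M\times M$ for some $l,r\in M$. It is *free of rank one* if $l,r$ can be chosen so that $m\mapsto(lm,rm)$ is a bijection $M\to M\times M$. We say that $M$ *has cyclic diagonal acts* if the left and right acts are both cyclic. We apply these terms to a semiring $S$ when they apply to $S^\bullet$.

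If $(l,r)M=M\times M$, then also
$$(l,lr,rr)M=M\times M\times M. \tag{2.1}$$
Indeed, given $a,b,c$, choose $m'$ with $(l,r)m'=(b,c)$, and then $m$ with $(l,r)m=(a,m')$. A non-trivial monoid with a cyclic diagonal act is infinite, since $|M|\geq|M|^2$.

The monoid $\mathcal P_f(M)$ is a semiring with union as addition. We identify $m\in M$ with $\{m\}$, and write $\mathcal P_f^k(M)$ for the result of applying $\mathcal P_f$ to $M$ a total of $k$ times.

**Lemma 2.1.** *If $M$ has monoid presentation $\langle X:R\rangle$, then $\mathcal P_f(M)$ has semiring presentation $\langle X:R,\ 1+1=1\rangle$.*

**Proof.** Let $T$ be the semiring so presented. There are natural homomorphisms $M\to T^\bullet$ and $T\to\mathcal P_f(M)$. Addition in $T$ is idempotent, so $A\mapsto\sum_{a\in A}a$ is a semiring homomorphism $\mathcal P_f(M)\to T$. The two semiring homomorphisms fix the generators, so they are mutually inverse. ∎

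**Lemma 2.2.** *If $M$ has cyclic diagonal acts, then so does $\mathcal P_f(M)$.*

**Proof.** Suppose $(l,r)M=M\times M$, and let $A,B\in\mathcal P_f(M)$. For $a\in A$ and $b\in B$, choose $m_{ab}$ with $(l,r)m_{ab}=(a,b)$. The set $C$ of all the $m_{ab}$ satisfies $(l,r)C=(A,B)$. The left act is dual. ∎

## 3 Multiplicative monoids of semirings

### 3.1 Generators

The two results of this subsection need only one diagonal act to be cyclic. The first extends the finite generation theorem of [13] to semirings.

**Proposition 3.1.** *Let $S$ be a semiring whose right diagonal act is cyclic. If $S$ is generated as a semiring by $k$ elements, then $S^\bullet$ is generated by at most $k+5$ elements.*

**Proof.** Let $Y$ generate $S$, and let $(l,r)S=S\times S$. Using this and (2.1), choose $d,f,g,h\in S$, and $z_y\in S$ for each $y\in Y$, such that
$$(l,r)d=(1,1),\qquad (l,r)z_y=(yl,r),\qquad (l,r)f=(l+lr,\,rr),$$
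$$(l,lr,rr)g=(lr,l,rr),\qquad (l,lr,rr)h=(l,l,r).$$
Let $T$ be the submonoid generated by $l,d,f,g,h$ and the $z_y$. Say that $z\in T$ *realises* $a\in S$ if $(l,r)z=(al,r)$.

The element $1$ and all elements of $Y$ are realised. Suppose $z,z'$ realise $a,b$. Then $zz'$ realises $ab$. Moreover, multiplying $(l,r)$ successively by $f,z,g,z',h$ gives
$$(l+lr,\,rr),\quad (al+lr,\,rr),\quad (alr+l,\,rr),\quad (alr+bl,\,rr),\quad (al+bl,\,r).$$
So $fzgz'h$ realises $a+b$. Hence every $a\in S$ is realised by some $z\in T$, and then $a=ald=lzd\in T$. ∎

**Proposition 3.2.** *Let $S$ be a semiring whose right diagonal act is cyclic. If $S^\bullet$ is finitely presented, then $S$ is a finitely presented semiring.*

**Proof.** Let $\langle X:R\rangle$ be a finite presentation for $S^\bullet$. Choose words $l,r,u$ such that, in $S$, the pair $(l,r)$ generates the right diagonal act and $u=l+r$. Let $T$ be the semiring $\langle X:R,\ u=l+r\rangle$, and let $\theta:S^\bullet\to T^\bullet$ be the natural monoid homomorphism.

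Given $a,b\in S$, choose $m$ with $(l,r)m=(a,b)$. Then
$$\theta(a+b)=\theta(um)=\theta(lm)+\theta(rm)=\theta(a)+\theta(b).$$
So $\theta$ is a semiring homomorphism, and it is inverse to the natural map $T\to S$. ∎

### 3.2 A presentation

Throughout this subsection, $S$ is a semiring with cyclic diagonal acts. We fix a semiring presentation $\langle X:R\rangle$ for $S$ such that the induced map $\phi:X^*\to S^\bullet$ is surjective.

Choose words $l,r,l^*,r^*$ whose values satisfy $(l,r)S=S\times S=S(l^*,r^*)$. Next choose words $d,d^*,e$, and words $\lambda(x),\rho(x),\lambda^*(x),\rho^*(x)$ for each $x\in X$, such that the following hold in $S$:
$$
\begin{aligned}
(l,r)d&=(1,1), & (l,r)\lambda(x)&=(xl,r), & (l,r)\rho(x)&=(l,xr),\\
d^*(l^*,r^*)&=(1,1), & \lambda^*(x)(l^*,r^*)&=(l^*x,r^*), & \rho^*(x)(l^*,r^*)&=(l^*,r^*x),
\end{aligned}
$$
and $e=l^*l+r^*r$. Extend $\lambda,\rho,\lambda^*,\rho^*$ to endomorphisms of $X^*$. The displayed equations then hold with any word in place of $x$. Consequently, for all $v,w\in X^*$,
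$$e\lambda(v)\rho(w)=e\rho(w)\lambda(v)=l^*vl+r^*wr=\lambda^*(v)\rho^*(w)e\qquad\text{in }S. \tag{3.1}$$

Define a binary operation on $X^*$ by
$$v\oplus w=d^*\,e\,\lambda(v)\,\rho(w)\,d.$$
By (3.1), we have $(v\oplus w)\phi=v\phi+w\phi$. Let $R^\oplus$ be the set of monoid relations obtained from $R$ by replacing each $+$ with $\oplus$, bracketing from the left. Let $Q$ consist of $R^\oplus$ and the following relations, for all $x,y\in X$:
$$
\begin{aligned}
&ld=rd=1,\quad l\lambda(x)=xl,\quad r\lambda(x)=r,\quad l\rho(x)=l,\quad r\rho(x)=xr, &&\text{(R1)}\\
&e\lambda(x)=\lambda^*(x)e,\quad e\rho(x)=\rho^*(x)e, &&\text{(R2)}\\
&e\lambda(x)\rho(y)=e\rho(y)\lambda(x), &&\text{(R3)}\\
&xd^*e=d^*e\lambda(x)\rho(x),\quad edx=e\lambda(x)\rho(x)d, &&\text{(R4)}\\
&e=l^*l\oplus r^*r, &&\text{(R5)}\\
&l\oplus r=r\oplus l, &&\text{(R6)}\\
&(l\oplus lr)\oplus rr=l\oplus(lr\oplus rr). &&\text{(R7)}
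\end{aligned}
$$
For any set $T$ of relations over $X$, put
$$T'=T\cup\{(e\lambda(p),e\lambda(q)),\ (e\rho(p),e\rho(q)):(p,q)\in T\},$$
and write $T''=(T')'$. The main result of this section is as follows.

**Theorem 3.3.** *The monoid $S^\bullet$ has presentation $\langle X:Q''\rangle$ via $\phi$.*

Write $\sim_0$, $\sim_1$ and $\sim_2$ for the congruences generated by $Q$, $Q'$ and $Q''$, so that ${\sim_0}\subseteq{\sim_1}\subseteq{\sim_2}$. The relations of $Q$ hold in $S$, by the choice of words and (3.1). For instance, both sides of the first relation in (R4) have value $xl+xr$, and both sides of the second have value $l^*x+r^*x$. By (3.1) again, if the relations of $T$ hold in $S$, then so do those of $T'$. Thus ${\sim_2}\subseteq\ker\phi$.

For the reverse inclusion, we will show that $\oplus$ makes $X^*/{\sim_2}$ a semiring. We begin with the sliding argument. Let $H$ be the submonoid of $X^*$ generated by the words $\lambda(x)$ and $\rho(x)$, for $x\in X$.

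**Lemma 3.4.** *Let $i\in\{0,1,2\}$ and $p,q,v,w,t\in X^*$.*

1. *If $ep\sim_i eq$, then $ehp\sim_i ehq$ for all $h\in H$.*
2. *We have $t(v\oplus w)\sim_0 tv\oplus tw$ and $(v\oplus w)t\sim_0 vt\oplus wt$.*

**Proof.** (1). Repeated use of (R2) gives a word $h^*$ with $eh\sim_0h^*e$. Then $ehp\sim_0h^*ep\sim_ih^*eq\sim_0ehq$.

(2). By (R3) and part (1), we have $eh\lambda(x)\rho(y)\sim_0eh\rho(y)\lambda(x)$ for all $h\in H$ and $x,y\in X$. So in a product of factors $\lambda(x)$ and $\rho(y)$ following $e$, factors of the two kinds may be moved past each other. For $x\in X$, relations (R4) and part (1) now give
$$x(v\oplus w)\sim_0d^*e\lambda(x)\rho(x)\lambda(v)\rho(w)d\sim_0xv\oplus xw,$$
$$(v\oplus w)x\sim_0d^*e\lambda(v)\rho(w)\lambda(x)\rho(x)d\sim_0vx\oplus wx.$$
Induction on the length of $t$ completes the proof. ∎

The next lemma says that relations may be applied inside a summand, at the cost of passing to the next congruence.

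**Lemma 3.5.** *Let $i\in\{0,1\}$. If $v\sim_iv'$ and $w\sim_iw'$, then $v\oplus w\sim_{i+1}v'\oplus w'$.*

**Proof.** It suffices to consider one application of a relation $(p,q)$ from the generating set of $\sim_i$. By definition, $e\lambda(p)\sim_{i+1}e\lambda(q)$ and $e\rho(p)\sim_{i+1}e\rho(q)$. For $a,b\in X^*$, we have
$$apb\oplus w=d^*\,e\lambda(a)\,\lambda(p)\,\lambda(b)\rho(w)d,\qquad v\oplus apb=d^*\,e\lambda(v)\rho(a)\,\rho(p)\,\rho(b)d.$$
Lemma 3.4(1), with $h=\lambda(a)$ or $h=\lambda(v)\rho(a)$, allows $p$ to be replaced by $q$ in either word. ∎

**Lemma 3.6.** *For all $a,b,c\in X^*$, we have $a\oplus b\sim_1b\oplus a$ and $(a\oplus b)\oplus c\sim_2a\oplus(b\oplus c)$.*

**Proof.** Put $m=\lambda(a)\rho(b)d$. Relations (R1) give $lm\sim_0a$ and $rm\sim_0b$. By Lemmas 3.4(2) and 3.5, and (R6),
$$a\oplus b\sim_1lm\oplus rm\sim_0(l\oplus r)m\sim_0(r\oplus l)m\sim_0rm\oplus lm\sim_1b\oplus a.$$

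Using the same construction twice, as in (2.1), we find a word $n$ with $ln\sim_0a$, $lrn\sim_0b$ and $rrn\sim_0c$. Lemmas 3.4(2) and 3.5 give
$$a\oplus b\sim_1(l\oplus lr)n\qquad\text{and}\qquad b\oplus c\sim_1(lr\oplus rr)n.$$
Applying these lemmas again, now with $i=1$ in Lemma 3.5, we obtain
$$(a\oplus b)\oplus c\sim_2(l\oplus lr)n\oplus rrn\sim_0\big((l\oplus lr)\oplus rr\big)n,$$
$$a\oplus(b\oplus c)\sim_2ln\oplus(lr\oplus rr)n\sim_0\big(l\oplus(lr\oplus rr)\big)n.$$
The right-hand sides are related by (R7). ∎

We can now show that no third round of relations is needed.

**Lemma 3.7.** *If $v\sim_2v'$ and $w\sim_2w'$, then $v\oplus w\sim_2v'\oplus w'$.*

**Proof.** By the first part of Lemma 3.6, it suffices to treat the case in which $w=w'$ and $v'$ is obtained from $v$ by one application of a relation from $Q''$. If the relation belongs to $Q'$, then Lemma 3.5 applies. This leaves two cases.

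**Case 1.** Suppose $v=ae\lambda(p)b$ and $v'=ae\lambda(q)b$, where $a,b\in X^*$ and $(p,q)\in Q'$. Put $s=al^*$, $t=lb$ and $c=ar^*rb$. Then
$$
\begin{aligned}
v&\sim_0a(l^*l\oplus r^*r)\lambda(p)b &&\text{by (R5)}\\
&\sim_0al^*l\lambda(p)b\oplus ar^*r\lambda(p)b &&\text{by Lemma 3.4(2)}\\
&\sim_1spt\oplus c &&\text{by (R1) and Lemma 3.5 with } i=0.
\end{aligned}
$$
In the same way, $v'\sim_1sqt\oplus c$. Since also $spt\sim_1sqt$, we have
$$
\begin{aligned}
v\oplus w&\sim_2(spt\oplus c)\oplus w &&\text{by Lemma 3.5}\\
&\sim_2spt\oplus(c\oplus w) &&\text{by Lemma 3.6}\\
&\sim_2sqt\oplus(c\oplus w) &&\text{by Lemma 3.5}\\
&\sim_2(sqt\oplus c)\oplus w &&\text{by Lemma 3.6}\\
&\sim_2v'\oplus w &&\text{by Lemma 3.5.}
\end{aligned}
$$

**Case 2.** Suppose $v=ae\rho(p)b$ and $v'=ae\rho(q)b$, where $(p,q)\in Q'$. This time put $s=ar^*$, $t=rb$ and $c=al^*lb$. The first calculation of Case 1 gives $v\sim_1c\oplus spt$, so $v\sim_1spt\oplus c$ by Lemma 3.6. Likewise $v'\sim_1sqt\oplus c$, and the second calculation applies unchanged. ∎

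**Proof of Theorem 3.3.** Put $N=X^*/{\sim_2}$. By Lemma 3.7, $\oplus$ induces an operation on $N$. By Lemmas 3.4(2) and 3.6, this operation makes $N$ a semiring. Since ${\sim_2}\subseteq\ker\phi$, the map $\phi$ induces a semiring homomorphism $N\to S$.

The relations $R$ hold in the semiring $N$, because $R^\oplus\subseteq Q$. So there is also a semiring homomorphism $S\to N$ fixing the generators. The two homomorphisms are mutually inverse, and therefore $\ker\phi={\sim_2}$. ∎

**Corollary 3.8.** *A semiring with cyclic diagonal acts is finitely presented if and only if its multiplicative monoid is finitely presented.*

**Proof.** Suppose $S$ is a finitely presented semiring. By Proposition 3.1, $S^\bullet$ has a finite generating set $X$, and $S$ has a finite semiring presentation $\langle X:R\rangle$ on this set. Then $Q''$ is finite, and Theorem 3.3 applies. The converse is Proposition 3.2. ∎

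## 4 Presentations for $\mathcal P_f(M)$

Here we regard $\mathcal P_f(M)$ as a monoid, unless we say otherwise. We first record an elementary necessary condition, valid for all monoids, for which we claim no novelty.

**Proposition 4.1.** *If $\mathcal P_f(M)$ is finitely presented, then so is $M$.*

**Proof.** Let $\mathcal Z$ be a finite generating set for $\mathcal P_f(M)$, and let $X$ be the union of its members. Every singleton is a product of members of $\mathcal Z$, so $X$ generates $M$. Enlarge $\mathcal Z$ to include $\{x\}$ for all $x\in X$, and take a finite presentation for $\mathcal P_f(M)$ on $\mathcal Z$.

Regard the members of $\mathcal Z$ as sets of letters. The two sides of each defining relation then expand to finite subsets of $X^*$ with the same image in $M$. Let $R$ be the finite set of pairs of words that occur in these subsets and are equal in $M$, and put $M_0=X^*/R^\sharp$.

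The defining relations hold in $\mathcal P_f(M_0)$. So there is a homomorphism $\mathcal P_f(M)\to\mathcal P_f(M_0)$ sending $\{x\}$ to $\{x\}$ for each $x\in X$. Hence words that are equal in $M$ are equal in $M_0$, and $M\cong M_0$. ∎

### 4.1 Monoids with cyclic diagonal acts

**Theorem 4.2.** *For a monoid $M$ with cyclic diagonal acts, the following are equivalent:*

1. *$M$ is finitely presented;*
2. *$\mathcal P_f(M)$ is finitely presented;*
3. *$\mathcal P_f^k(M)$ is finitely presented for every $k\geq1$.*

**Proof.** Suppose (1) holds. By Lemmas 2.1 and 2.2, $\mathcal P_f(M)$ is a finitely presented semiring with cyclic diagonal acts. By Corollary 3.8, it is a finitely presented monoid. It therefore satisfies the same hypotheses as $M$, and (3) follows by induction. Clearly (3) implies (2), and (2) implies (1) by Proposition 4.1. ∎

**Corollary 4.3.** *There is an infinite monoid whose finitary power monoid is finitely presented.*

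**Proof.** Apply Theorem 4.2 to an infinite finitely presented monoid with cyclic diagonal acts. One was constructed in [13], and Example 5.3 below gives others, independently of [13]. ∎

### 4.2 A presentation when the right diagonal act is free

For this subsection, fix a monoid $M$ with presentation $\langle X:R\rangle$, and elements $l,r$ such that $m\mapsto(lm,rm)$ is a bijection $M\to M\times M$. These are the *Cartesian monoids* of [14]. We assume nothing about the left diagonal act.

Let $W_k$ be the set of formal words of length $k$ in $l$ and $r$. By induction, $m\mapsto(wm)_{w\in W_k}$ is a bijection $M\to M^{W_k}$. We call $(wm)_{w\in W_k}$ the *$k$-th tuple* of $m$. So there are unique elements $d$, $\gamma$ and $\psi(a)$ of $M$, for $a\in M$, with
$$(l,r)d=(1,1),\qquad (ll,lr,rl,rr)\gamma=(l,l,l,r),\qquad (l,r)\psi(a)=(al,ar).$$
By uniqueness, $\psi$ is an endomorphism of $M$.

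For a permutation $\sigma:w\mapsto w^\sigma$ of $W_k$, let $\hat\sigma\in M$ be the element with $w\hat\sigma=w^\sigma$ for all $w\in W_k$. Composing permutations from left to right, we have $\widehat{\sigma\tau}=\hat\sigma\hat\tau$. Fix permutations $\sigma_1,\sigma_2$ that generate the symmetric group on the eight-element set $W_3$.

Let $u$ be a new letter, and consider the following relations, in which elements of $M$ stand for fixed words over $X$:
$$
\begin{aligned}
xu&=u\psi(x)\quad\text{for }x\in X, &&\text{(P1)}\\
ud&=1, &&\text{(P2)}\\
u^2\gamma&=u, &&\text{(P3)}\\
u^3\hat\sigma_1&=u^3=u^3\hat\sigma_2. &&\text{(P4)}
\end{aligned}
$$

**Theorem 4.4.** *The monoid $\mathcal P_f(M)$ has presentation $\langle X\cup\{u\}:R,\ \text{(P1)–(P4)}\rangle$ via the map $x\mapsto\{x\}$, $u\mapsto\{l,r\}$. In particular, $\mathcal P_f(M)$ is finitely presented if and only if $M$ is.*

Let $N$ be the monoid defined by this presentation. We use the same symbol for an element of $M$ and its image in $N$. The relations hold in $\mathcal P_f(M)$, so there is a homomorphism $N\to\mathcal P_f(M)$. It sends $u^km$ to the set of entries of the $k$-th tuple of $m$, and is therefore surjective.

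Relations (P1) give $au=u\psi(a)$ for all $a\in M$. So we may slide all the coefficients in a word to one end, as in [6, Theorem 3.1], and write every element of $N$ as $u^km$. By (P2), we may take $k\geq2$. It remains to show that $u^km$ depends only on the set of entries of the tuple.

We first show that the order of the entries is irrelevant. The argument contains a proof of a fact known from reversible computation [4, 15]: gates on three bits generate all even permutations of binary strings.

**Lemma 4.5.** *If $k\geq2$ and $\sigma$ is a permutation of $W_k$, then $u^k\hat\sigma=u^k$ in $N$.*

**Proof.** The permutations $\sigma$ of $W_k$ with $u^k\hat\sigma=u^k$ form a subgroup $G_k$. For any permutation $\sigma$ of $W_k$, define permutations $\sigma_L,\sigma_R$ of $W_{k+1}$ by
$$(wx)^{\sigma_L}=w^\sigma x\quad\text{and}\quad(xw)^{\sigma_R}=xw^\sigma\qquad\text{for }w\in W_k,\ x\in\{l,r\}.$$
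Then $\widehat{\sigma_L}=\psi(\hat\sigma)$ and $\widehat{\sigma_R}=\hat\sigma$. Since $u^{k+1}\psi(\hat\sigma)=u^k\hat\sigma u$, it follows that $\sigma\in G_k$ implies $\sigma_L,\sigma_R\in G_{k+1}$. Conversely, if $\sigma_L\in G_{k+1}$, then (P2) gives
$$u^k\hat\sigma=u^k\hat\sigma ud=u^{k+1}\psi(\hat\sigma)d=u^{k+1}d=u^k.$$
As $\sigma_L$ is always even, it suffices to prove that $G_k$ contains the alternating group for all $k\geq3$.

For $k=3$ this follows from (P4). Suppose it holds for some $k\geq3$. Take distinct $v,v',v''\in W_{k-1}$, and any $x,y,x',y'\in\{l,r\}$. Let

- $\sigma$ be the 3-cycle on $\{xv,lv',rv'\}$ sending $xv$ to $x'v'$, and
- $\tau$ be the 3-cycle on $\{vy,v''l,v''r\}$ sending $vy$ to $v''y'$.

Then $\sigma_L,\tau_R\in G_{k+1}$, and their supports meet only in $xvy$. So $\sigma_L^{-1}\tau_R^{-1}\sigma_L\tau_R$ is a 3-cycle on
$$\{xvy,\ x'v'y,\ xv''y'\}.$$
These triples form a connected hypergraph on $W_{k+1}$. Indeed, any two points $xvy$ and $x'v_1y'$ are both adjacent to $x'v'y$, where $v'\notin\{v,v_1\}$. A family of 3-cycles whose supports form a connected hypergraph generates the alternating group, so the induction is complete. ∎

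**Proof of Theorem 4.4.** Let $k\geq2$. If the $k$-th tuples of $m$ and $m'$ are rearrangements of each other, then $m'=\hat\sigma m$ for some $\sigma$, and Lemma 4.5 gives $u^km'=u^km$. So $u^km$ depends only on the multiset $\mu$ of entries of the tuple, and we denote it by $[\mu]$. We write multisets additively. All multisets in square brackets below have size a power of $2$, at least $4$.

Relations (P2) and (P3) give $u^km=u^{k+1}dm$ and $u^km=u^{k+1}\gamma m$. Reading off the tuples, we obtain
$$[\mu]=[2\mu]\qquad\text{and}\qquad[\mu_1+\mu_2]=[3\mu_1+\mu_2]\quad\text{if }|\mu_1|=|\mu_2|.$$
For $a,b\in M$ and a multiset $\nu$, it follows that
$$[\nu+a+b]=[(\nu+2a)+(\nu+2b)]=[4\nu+6a+2b]=[2\nu+3a+b].$$
Applying this twice, the first time with the roles of $a$ and $b$ exchanged, gives
$$[\nu+2a+b]=[2\nu+3a+3b]=[\nu+a+2b].$$
Thus one unit of multiplicity may be moved from one entry to another, provided the underlying set is unchanged.

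Now suppose $\mu$ and $\mu'$ have the same underlying set. After repeated doubling, we may assume they have the same size. They are then linked by moves of the kind just described, so $[\mu]=[\mu']$. Hence $N\to\mathcal P_f(M)$ is injective. The last assertion of the theorem follows from the presentation and Proposition 4.1. ∎

**Example 4.6.** The *Thompson monoid* $TV$ consists of the maps $f$ of $\{0,1\}^{\mathbb N}$ for which there are an integer $n$ and finite words $q_p$, for $p\in\{0,1\}^n$, with $(p\xi)f=q_p\xi$ for all $\xi$; see [1]. We compose from left to right. With $l:\xi\mapsto0\xi$ and $r:\xi\mapsto1\xi$, the map $f\mapsto(lf,rf)$ is a bijection $TV\to TV\times TV$.

De Witt and Elliott [5] proved that $TV$ is finitely presented. By Theorem 4.4, so is $\mathcal P_f(TV)$. The same argument applies to the analogous monoid of partial maps, which is finitely presented by Cirpons, Elliott, Levine and Mitchell [3].

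## 5 An application to rings, and an embedding theorem

All rings have an identity. A ring $K$ is *properly infinite* if it has elements $l,r,l^*,r^*$ with
$$ll^*=rr^*=1\qquad\text{and}\qquad lr^*=rl^*=0. \tag{5.1}$$
In this case
$$(l,r)(l^*a+r^*b)=(a,b)=(al+br)(l^*,r^*)\qquad\text{for all }a,b\in K,$$
so $K$ has cyclic diagonal acts. Conversely, if $(l,r)$ generates the right diagonal act of a ring, then solving $(l,r)l^*=(1,0)$ and $(l,r)r^*=(0,1)$ gives (5.1). So the rings covered by Section 3 are precisely the properly infinite ones.

**Lemma 5.1.** *A ring is finitely presented as a ring if and only if it is finitely presented as a semiring.*

**Proof.** A semiring homomorphism between rings is a ring homomorphism. So a semiring presentation for a ring is also a ring presentation.

Conversely, let $\langle Y:R\rangle$ be a finite ring presentation for $K$. By moving negative terms across and adding $1$ to both sides, we may assume that each relation equates non-empty sums of words. Adjoin letters $z,n$ and the relations
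$$z+1=1,\qquad z+z=z,\qquad 1+n=z,\qquad zx=z\quad\text{for }x\in Y\cup\{z,n\}.$$
In the resulting semiring $T$, we have $zs=z$ for all $s$. Hence $z+s=(z+1)s=s$ and $s+ns=zs=z$. So $T$ is a ring, with $z=0$ and $n=-1$. It is generated by $Y$, satisfies $R$, and maps onto $K$ fixing $Y$. Therefore $T\cong K$. ∎

**Theorem 5.2.** *A properly infinite ring $K$ is finitely generated (respectively, finitely presented) as a ring if and only if $K^\bullet$ is a finitely generated (respectively, finitely presented) monoid.*

**Proof.** A set of ring generators, together with $-1$, generates $K$ as a semiring. So the statement on generation follows from Proposition 3.1. The statement on presentations follows from Corollary 3.8 and Lemma 5.1. ∎

**Example 5.3.** Let $F$ be $\mathbb Z$ or a finite field. The Leavitt algebra $L_F(1,2)$ of [10] is the $F$-algebra with generators $l,r,l^*,r^*$, subject to (5.1) and $l^*l+r^*r=1$. It is a non-zero, finitely presented, properly infinite ring. So its multiplicative monoid is infinite, is finitely presented, and has cyclic diagonal acts. By Theorem 4.2, all the iterated finitary power monoids of this monoid are finitely presented.

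**Corollary 5.4.** *Every finitely presented ring embeds in a properly infinite ring whose multiplicative monoid is finitely presented.*

**Proof.** Let $K_0$ be a finitely presented ring, and let $K$ be obtained by adjoining four generators subject to (5.1). By Theorem 5.2, $K^\bullet$ is finitely presented.

Let $V$ be the direct sum of countably infinitely many copies of $K_0$. Then $K_0$ embeds in the endomorphism ring of the abelian group $V$. This ring contains a solution of (5.1), since $V\cong V\oplus V$. So the embedding factors through $K_0\to K$, which is therefore injective. ∎

For the last result we use Murskii's theorem [12]: every finitely generated semigroup with a recursively enumerable set of defining relations embeds in a finitely presented semigroup.

**Theorem 5.5.** *For a finitely generated semigroup $A$, the following are equivalent:*

1. *$A$ is recursively presented;*
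2. *$A$ embeds in a monoid $M$ such that $\mathcal P_f(M)$ is finitely presented;*
3. *$A$ embeds in the multiplicative monoid $M$ of a ring, such that $M$ and all the monoids $\mathcal P_f^k(M)$ are finitely presented.*

**Proof.** Suppose (1) holds. By Murskii's theorem, and after adjoining an identity, $A$ embeds in a finitely presented monoid $B$. The monoid ring $\mathbb Z[B]$ is finitely presented, so it embeds in a ring $K$ as in Corollary 5.4. The monoid $M=K^\bullet$ is finitely presented and has cyclic diagonal acts, so Theorem 4.2 gives (3).

Clearly (3) implies (2). If (2) holds, then $A$ is a finitely generated subsemigroup of the finitely presented monoid $\mathcal P_f(M)$. The relations holding between its generators can then be enumerated, which gives (1). ∎

**Remark 5.6.** We have not classified the semigroups whose finitary power semigroup is finitely presented. In particular, we do not know whether $\mathcal P_f(M)$ is finitely presented for every finitely presented monoid $M$ whose right diagonal act is cyclic. Theorems 4.2 and 4.4 show that it is if, in addition, the left diagonal act is cyclic or the right diagonal act is free of rank one.
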